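\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage{tabularx}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}

\title{\bf A Tight Integrality Gap for\\
  the Planar Node-Weighted Steiner Forest Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We consider the \emph{node-weighted Steiner forest} problem, in which
  prescribed pairs of vertices are to be connected by a vertex set of
  minimum weight.  On planar graphs, the integrality gap of its cut
  relaxation was known to lie between $2$ and $2.4$, the upper bound
  being due to [Berman and Yaroslavtsev, APPROX 2012].  We prove that
  the gap is exactly $2$.  The upper bound holds for every requirement
  given by a proper function, and it comes with a polynomial-time
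  rounding algorithm.  The algorithm doubles a fractional solution and
  moves it to a second polyhedron, built on a Gomory--Hu tree.
  Submodularity and planarity force every nonzero extreme point of this
  polyhedron to have a coordinate of value at least $1$.  As
  consequences, the cycle relaxations of subset feedback vertex set and
  odd cycle transversal have gap at most $2$ on planar graphs, and
  planar node-weighted prize-collecting Steiner forest has a
  $2.542$-approximation.
\end{abstract}

\section{Introduction}

Many problems in network design ask for a cheap subgraph that crosses
every cut in a given family.  In \textsc{steiner tree} these are the
cuts that split a set of terminals, and in \textsc{steiner forest} they
are the cuts that separate one of several pairs.  Writing one inequality
for each such cut gives a linear program (LP), the \emph{cut
relaxation}.  Its \emph{integrality gap} is the supremum of the ratio
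between the integral and the fractional optimum.  When the weights are
on the edges, the gap is $2$.  This follows for \textsc{steiner forest}
from the work of Agrawal et al.~\cite{akr}, and Goemans and
Williamson~\cite{gw95} extended it to all families described by
\emph{proper functions}, that is, to the \textsc{constrained forest}
problem.

With weights on the vertices, these problems contain \textsc{set cover},
and only logarithmic guarantees are possible in general
graphs~\cite{kr}.  Planar graphs behave better.  Demaine et
al.~\cite{dhk} bounded the gap on them by $6$, for every proper
function, and Moldenhauer~\cite{mol} lowered the bound to $3$ for
\textsc{steiner forest}.  Berman and Yaroslavtsev~\cite{by} then reached
$2.4$.  To our knowledge this has remained the best bound, even for
\textsc{steiner tree}; see the table in~\cite{cev}.  The lower bound of
$2$ comes from a long cycle.

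Planar duality turns cuts into cycles, and cycle-hitting problems have a
parallel history.  Their \emph{cycle relaxation} asks for nonnegative
values on the vertices that sum to at least $1$ on each cycle to be hit.
Goemans and Williamson~\cite{gw98} bounded its gap by $3$ for every
\emph{uncrossable} family of cycles in a planar graph, and the bound of
$2.4$ from~\cite{by} applies here as well.  Two standard examples are
the cycles meeting a given vertex set (\textsc{subset feedback vertex
set}) and the odd cycles (\textsc{odd cycle transversal}).

Several later results depend on the fact that the constant $2.4$ is
measured against the LP.  Byrka et al.~\cite{blm} used it to approximate
planar node-weighted \textsc{prize-collecting steiner tree} within
$2.88+\varepsilon$.  For the forest version, threshold
rounding~\cite{hj} turns it into a ratio of $1/(1-e^{-1/2.4})\approx
2.93$.  It is also one of the two factors in the bounds on
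Erd\H{o}s--P\'osa ratios obtained by Schlomberg et al.~\cite{stv} and
Schlomberg~\cite{sch}.

We determine the gap of the cut relaxation.

\begin{theorem}\label{thm:main}
  Given a feasible solution $x$ of the cut relaxation of a planar
  instance of \textsc{node-weighted constrained forest} with weights
  $w$, a solution of weight at most $2\,w\cdot x$ can be found in
  polynomial time.  The factor $2$ is best possible, even for
  \textsc{steiner tree}.
\end{theorem}

The improvement carries over to the problems mentioned above.

\begin{theorem}\label{thm:apps}
  The following hold on node-weighted planar graphs.
  \begin{enumerate}
  \item[(i)] The cycle relaxation has integrality gap exactly $2$ for
    \textsc{subset feedback vertex set}, and at most $2$ for \textsc{odd
    cycle transversal}.
  \item[(ii)] \textsc{prize-collecting steiner forest} can be
    approximated in polynomial time within $1/(1-e^{-1/2})<2.542$.
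  \end{enumerate}
\end{theorem}

The earlier bounds on these gaps were proved by the primal-dual method.
Ours uses the iterative rounding of Jain~\cite{jain}, but it cannot be
applied to the cut relaxation itself, whose optimum may give every
non-terminal the value $1/3$.  We therefore pay the factor $2$ at the
start and round without further loss.  Each vertex is replaced by a
cycle, which we call a ring, so that we can work with the edge cuts of a
plane graph.  The doubled solution satisfies a system of cut
inequalities that has a free variable for each terminal.  In a laminar
family of tight sets, these variables take care of every set that has a
terminal of its own.  Planarity lets us assign to each remaining set a
pair of rings in such a way that the pairs form a forest.  Thus, as long
as all values are below $1$, there are fewer equations than unknowns.
Our argument needs the requirement to be proper.  It does not cover all
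uncrossable families, and we leave open whether the bound $2$ holds for
directed cycles in planar digraphs.

Two other results are close to ours in technique.  For edge weights,
Goemans and Bertsimas~\cite{gb} compared a doubled fractional Steiner
tree with a spanning tree on the terminals, and our second polyhedron
plays the role of that spanning tree problem.  Recently, Chandrasekaran
et al.~\cite{cck} gave an iterative rounding $2$-approximation for
\textsc{feedback vertex set} in general graphs, which also counts the
new variables that appear along nested tight sets.  They work with
relaxations stronger than the cycle relaxation, and their result does
not bound the gaps studied here.

\section{Preliminaries}\label{sec:pre}

All graphs are undirected and have no loops, and all input numbers are
rational.  We write $A-B$ for set difference.  For a vector $y$ and a set
$A$, we let $y(A)$ be the sum of the entries of $y$ indexed by elements
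of $A$.  A vertex set is \emph{connected} if it induces a connected
subgraph.  Two sets \emph{cross} if they intersect and neither contains
the other, and a family with no crossing pair is \emph{laminar}.  The
\emph{children} of a member of a laminar family are the maximal members
properly contained in it.

A function $f:2^V\to\{0,1\}$ is \emph{proper} if $f(V)=0$, if
$f(S)=f(V-S)$ for all $S$, and if $f(A\cup B)\le\max\{f(A),f(B)\}$ for
disjoint $A$ and $B$.  A vertex $t$ with $f(\{t\})=1$ is a
\emph{terminal}.  Adding a non-terminal to $S$ or to $V-S$ cannot
increase $f(S)$, so $f(S)$ depends only on the terminals in $S$.

\medskip
\noindent\fbox{\parbox{0.96\linewidth}{
  \textsc{node-weighted constrained forest} $(G,w,f)$

  \begin{tabularx}{\linewidth}{rX}
    \textit{Input:} & a graph $G=(V,E)$, nonnegative vertex weights $w$,
    and a proper function $f$ on $V$.\\
    \textit{Task:} & find a set $X\subseteq V$ of minimum weight such
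    that, whenever $f(S)=1$, some edge of $G[X]$ has exactly one end in
    $S$.
  \end{tabularx}
}}
\medskip

Let $\Gamma(S)$ be the set of vertices outside $S$ that have a neighbor
in $S$.  The cut relaxation minimizes $w\cdot x$ subject to
\begin{equation}\label{eq:lp}
  x(\Gamma(S))\ge f(S)\quad(S\subseteq V),\qquad
  x_t\ge 1\quad(t\text{ a terminal}),\qquad x\ge 0.
\end{equation}
Terminals belong to every solution, and they are customarily given
weight zero.  In that case the constraints $x_t\ge1$ do not affect the
optimum.

We may assume that $G$ is connected and has at least two vertices.
Indeed, if \eqref{eq:lp} is feasible, then $f$ vanishes on every union of
components of $G$, and so it restricts to a proper function on each
component.  Moreover, $f(S)=1$ implies $f(S\cap K)=1$ for some component
$K$.  The components can thus be treated separately.

\begin{definition}
  A \emph{ring graph} is a connected plane multigraph $H$ together with a
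  set $U$ of its faces, called \emph{rings}, such that each ring is
  bounded by a cycle (possibly of length two) and each edge lies on
  exactly one ring.  The vertices of $H$ are called \emph{sites}, and the
  set of sites is denoted by $N$.
\end{definition}

The sites and edges of a ring are those of its boundary.  For
$S\subseteq N$ and $v\in U$, let $\delta_v(S)$ be the number of edges of
$v$ with exactly one end in $S$.  This number is even, and we say that
$S$ \emph{cuts} $v$ if it is positive.  A vector $p\in\mathbb R^U$ gives
capacity $p_v/2$ to each edge of $v$.  We write $p(A,B)$ for the total
capacity of the edges between disjoint sets $A$ and $B$, and
\[
  d_p(S)=p(S,N-S)=\tfrac12\sum_{v\in U}\delta_v(S)\,p_v .
\]
We use the submodularity and posimodularity of cuts in the form of two
identities, which hold for every real vector $p$:
\begin{align}
  d_p(A)+d_p(B)&=d_p(A\cap B)+d_p(A\cup B)+2p(A-B,\,B-A),\label{eq:sub}\\
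  d_p(A)+d_p(B)&=d_p(A-B)+d_p(B-A)+2p(A\cap B,\,N-(A\cup B)).\label{eq:pos}
\end{align}

\begin{lemma}\label{lem:ring}
  Let $G$ be planar and let $x$ satisfy \eqref{eq:lp}.  There are a ring
  graph $H$, constructible in polynomial time, with one ring for each
  vertex of $G$, and a proper function $g$ on its sites, such that:
  \begin{enumerate}
  \item[(i)] $d_{2x}(S)\ge2$ whenever $g(S)=1$; and
  \item[(ii)] if every set $S$ with $g(S)=1$ cuts a ring in $X\subseteq
    V$, then $X$ is a solution of $(G,w,f)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Embed $G$ and put a site in the middle of each edge.  Around each
  vertex $v$, draw a cycle through the sites of its incident edges, in
  their cyclic order, and through one additional site $s_v$.  The face
  enclosed by this cycle is the ring $v$.  The result is a ring graph in
  which two rings share a site if and only if their vertices are
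  adjacent.  The function $g(S)=f(\{v: s_v\in S\})$ is proper.

  For (i), let $Z$ be the set of rings cut by $S$.  Then $d_{2x}(S)\ge
  2x(Z)$, so we are done if $Z$ contains a terminal.  Otherwise, let $S'$
  be the set of rings all of whose sites are in $S$.  It has the same
  terminals as $\{v:s_v\in S\}$, and hence $f(S')=1$.  Since
  $\Gamma(S')\subseteq Z$, we get $x(Z)\ge1$.

  For (ii), suppose that $f(S')=1$ and no edge of $G[X]$ leaves $S'$.
  Let $S$ consist of the sites $s_v$ with $v\in S'$ and of all sites of
  the rings in $S'\cap X$.  Then $g(S)=1$.  The rings in $X\cap S'$ have
  all their sites in $S$, and those in $X-S'$ have none.  Thus $S$ cuts
  no ring in $X$, a contradiction.
\end{proof}

We also need the following classical theorem.

\begin{theorem}[\cite{gh}]\label{thm:gh}
  For a graph with vertex set $N$ and nonnegative edge capacities, one
  can compute in polynomial time a rooted tree on $N$ with the following
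  property.  For every non-root vertex $a$, the set $W_a$ consisting of
  $a$ and its descendants is a minimum cut separating $a$ from its
  parent.
\end{theorem}

If the graph is connected, we may further require that $W_a$ and $N-W_a$
be connected.  To achieve this, add a sufficiently small positive number
to all capacities before computing the tree.  A minimum cut for the new
capacities is minimum for the old ones, and both of its sides are
connected because all new capacities are positive.

The last lemma of this section contains the use we make of planarity.

\begin{lemma}\label{lem:planar}
  Let $R$ be a connected set of sites, and let $A_1,\dots,A_j$, where
  $j\ge1$, be disjoint nonempty connected proper subsets of $R$.  Suppose
  that, for each $i$, the set $R-A_i$ lies in one component of $H-A_i$.
  For each ring $v$ define the integer
  \begin{equation}\label{eq:c}
    c_v=\frac12\Big(\sum_{i=1}^j\delta_v(A_i)-\delta_v(R)\Big).
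  \end{equation}
  \begin{enumerate}
  \item[(i)] If $c_v\ne0$, then $v$ has a site in $R-A_i$ for every $i$.
  \item[(ii)] Let $Z$ be a nonempty set of rings with $c_v\neq0$ and
    $0<p_v<1$ for all $v\in Z$.  If $\sum_{v\in Z}c_vp_v=2(j-1)$, then
    the rings in $Z$ do not all lie in the same face of $H[R]$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  If $v$ has no site in $R-A_i$, then $\delta_v(A_i)=\delta_v(R)$ and the
  other terms of \eqref{eq:c} vanish.  This proves (i).

  For (ii), suppose that all rings in $Z$ lie in one face $F$ of $H[R]$.
  Let $A=A_1\cup\dots\cup A_j$.  A \emph{link} of a ring is a segment of
  its boundary, with at least one edge, whose ends are in $A$ and whose
  inner sites are in $R-A$.  The two ends may coincide, but we exclude a
  single edge with both ends in the same $A_i$.  Distinct links are
  edge-disjoint.

  We claim that $v$ has at least $c_v$ links.  The sum
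  $\sum_i\delta_v(A_i)$ counts the ways to step out of some $A_i$ along an
  edge of $v$.  After such a step, follow the ring until it first reaches
  a site in $A$ or outside $R$.  In the first case we have traversed a
  link, and each link arises twice.  In the second case the last edge
  leaves $R$, and each such edge arises at most once.  The claim follows.
  We now distinguish two cases.

  Suppose first that every link of a ring in $Z$ has its ends in two
  different sets $A_i$.  Walk once around the boundary of $F$, and write
  down $i$ at each visit to a site of $A_i$.  The resulting cyclic word
  has no subsequence $a,b,a,b$ with $a\ne b$.  Otherwise a curve through
  $F$ between the two visits to $A_a$, closed up by a path in $H[A_a]$,
  would separate the connected set $A_b$.

  Such a word has at most $2(j-1)$ changes of letter.  This is the cyclic
  form of a bound of Davenport and Schinzel~\cite{ds}, and it follows by
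  induction.  Merge equal consecutive letters.  If some letter still
  repeats, take two equal letters that are as close as possible; a letter
  between them occurs only once.  So some letter occurs only once in any
  case, and deleting it removes at most two changes.

  Every link of a ring in $Z$ is a segment of the boundary walk of $F$,
  and it accounts for a change of its own.  Hence the positive $c_v$ with
  $v\in Z$ sum to at most $2(j-1)$.  If there is a positive one, then
  $p_v<1$ gives $\sum_{v\in Z}c_vp_v<2(j-1)$.  If there is none, the sum
  is negative.  Both contradict the hypothesis.

  Suppose now that a link $P$ of a ring $v\in Z$ has both ends in the
  same set $A_i$.  Then $P$ has an inner site.  Close $P$ to a cycle $C$
  by a path in $H[A_i]$.  The face $F$ lies on one side of $C$, which we
  call the near side.  At each inner site of $P$, the entire angle on the
  near side belongs to the face $v$, so no edge enters the near side
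  there.  All other sites of $C$ are in $A_i$.  Therefore the component
  of $H-A_i$ containing the inner sites of $P$ has no site strictly on
  the near side.  This component contains $R-A_i$.  It follows that $v$
  is the only ring in $F$ with a site in $R-A_i$, and that these sites of
  $v$ are exactly the inner sites of $P$.  By (i) we have $Z=\{v\}$, and
  $P$ is the only link of $v$.  Thus $c_v=1$ or $c_v<0$, and in neither
  case can $c_vp_v$ equal $2(j-1)$.
\end{proof}

\section{Tight sets in a pocket}\label{sec:pockets}

Let $G$ be the cube, with one color class as terminals and with unit
weights on the other.  Every optimal solution of \eqref{eq:lp} for this
instance of \textsc{steiner tree} gives the value $1/3$ to all four
non-terminals.  Rounding up a single variable may therefore lose a factor
of $3$, and we need a different polyhedron.

Fix $x$, $H$, and $g$ as in Lemma~\ref{lem:ring}.  Apply
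Theorem~\ref{thm:gh} to $H$ with the capacities given by $p=2x$, in such
a way that both sides of each cut are connected.

\begin{definition}
  The \emph{pockets} are $N$ and the sets $W_a$ with $d_{2x}(W_a)<2$.
  The \emph{cell} $C_W$ of a pocket $W$ consists of the sites of $W$ that
  are in no smaller pocket.
\end{definition}

The pockets form a laminar family, and the cells partition $N$.  They
remain fixed throughout the algorithm.  It is enough to connect each
cell, by the following lemma.

\begin{lemma}\label{lem:cells}
  Let $X$ be a set of rings.  If any two sites in a common cell are joined
  by a path of edges of rings in $X$, then $X$ is a solution of
  $(G,w,f)$.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:ring}(i), $g$ vanishes on all pockets.  The set
  $N-C_W$ is the disjoint union of $N-W$ and the children of $W$, so
  $g(C_W)=0$.  Hence $g$ vanishes on every union of cells.  A set that
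  cuts no ring in $X$ is such a union, and Lemma~\ref{lem:ring}(ii)
  applies.
\end{proof}

The algorithm buys rings one at a time.  Let $X$ be the set bought so
far, and call the edges of these rings \emph{bought}.  For a pocket $W$,
let $T_W$ consist of $C_W$ and of the sites of $W$ that are joined to
$N-W$ by a bought edge.  The \emph{atoms} of $W$ are the parts of the
finest partition of $W$ that splits no pocket properly contained in $W$
and no bought edge with both ends in $W$.  Every atom is connected.  A
set is \emph{admissible} for $W$ if it is a union of atoms of $W$ and
meets $T_W$.  In particular, $W$ itself is admissible.

\begin{definition}
  The polyhedron $P(X)$ consists of the vectors $p\in\mathbb R^U_{\ge0}$
  that vanish on $X$ and have the following property.  For every pocket
  $W$ there is $y_W\in\mathbb R^{T_W}$ such that
  \begin{equation}\label{eq:P}
    d_p(R)\ge 2+y_W(R)\quad\text{for all $R$ admissible for $W$,
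    with equality for $R=W$.}
  \end{equation}
\end{definition}

The entries of $y_W$ may have either sign, and we regard them as zero
outside $T_W$.  To interpret \eqref{eq:P}, think of $y_W(s)$ as the net
outflow at $s$ in a fractional orientation of the capacities.  The
inequality then says that at least one unit enters $R$.

\begin{lemma}\label{lem:start}
  The vector $2x$ belongs to $P(\emptyset)$.
\end{lemma}
\begin{proof}
  Let $p=2x$, let $W$ be a pocket, and let $a$ be its topmost site in the
  tree.  Set $y_W(a)=d_p(W)-2$, which is negative, and set all other
  entries to zero.  Equality holds for $W$.

  An admissible set $R$ meets $T_W=C_W$.  If it does not contain $C_W$,
  then it separates some $b\in C_W-\{a\}$ from its parent, because $C_W$
  spans a subtree.  As $W_b$ is not a pocket, we get $d_p(R)\ge
  d_p(W_b)\ge2\ge2+y_W(R)$.  If $R$ contains $C_W$, then the required
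  inequality is $d_p(R)\ge d_p(W)$.  This is trivial for $W=N$, and
  otherwise it holds because $R$ separates $a$ from its parent.
\end{proof}

We next study the extreme points of $P(X)$.  Fix $p\in P(X)$ and vectors
$y_W$ satisfying \eqref{eq:P}, and let $U^+=\{v:p_v>0\}$.  An admissible
set is \emph{tight} for $W$ if it satisfies \eqref{eq:P} with equality.
For each pocket $W$, let $\mathcal L_W$ be a maximal laminar family of
connected tight sets.  The next lemma adapts the uncrossing argument
of~\cite{jain}.

\begin{lemma}\label{lem:span}
  Let $z\in\mathbb R^U$ vanish outside $U^+$, and let $\eta\in\mathbb
  R^{T_W}$.  If $d_z(R)=\eta(R)$ for all $R\in\mathcal L_W$, then the same
  holds for all sets $R$ that are tight for $W$.
\end{lemma}
\begin{proof}
  Write $h(R)=d_z(R)-\eta(R)$.  We use induction on the number of members
  of $\mathcal L_W$ that $R$ crosses.

  Suppose that $R$ crosses none.  The components of $H[R]$ are unions of
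  atoms, and $d_p$ is additive over them.  If $t$ of them meet $T_W$,
  then \eqref{eq:P} gives $d_p(R)\ge 2t+y_W(R)$.  Hence exactly one
  component $R_0$ meets $T_W$, it is tight, and the others cut no ring in
  $U^+$.  Thus $h(R)=h(R_0)$.  Since the members of $\mathcal L_W$ are
  connected, $R_0$ crosses none of them either.  By maximality
  $R_0\in\mathcal L_W$, and so $h(R)=0$.

  Now let $R$ cross $L\in\mathcal L_W$.  If $R\cap L$ meets $T_W$, put
  $R_1=R\cap L$ and $R_2=R\cup L$.  Otherwise put $R_1=R-L$ and
  $R_2=L-R$.  In both cases $R_1$ and $R_2$ are admissible, and together
  they cover each site of $T_W$ as often as $R$ and $L$ do.  Compare
  \eqref{eq:P} with \eqref{eq:sub} in the first case and with
  \eqref{eq:pos} in the second.  We see that $R_1$ and $R_2$ are tight and
  that the last term of the identity is zero.  This term then involves no
  ring in $U^+$, so it is zero for $z$ as well.  Therefore
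  $h(R)+h(L)=h(R_1)+h(R_2)$.  By laminarity, a member of $\mathcal L_W$
  that crosses $R_1$ or $R_2$ also crosses $R$, while $L$ crosses
  neither.  Induction gives $h(R_1)=h(R_2)=0$, and hence $h(R)=0$.
\end{proof}

Maximality also provides the hypothesis of Lemma~\ref{lem:planar}.

\begin{lemma}\label{lem:oneside}
  If $A$ is a child of $R$ in $\mathcal L_W$, then $R-A$ lies in one
  component of $H-A$.
\end{lemma}
\begin{proof}
  Suppose that a component $K$ of $H-A$ contains some but not all sites of
  $R-A$.  Let $R_1=A\cup(R\cap K)$ and $R_2=R-K$.  These sets have
  intersection $A$ and union $R$, and they are admissible because atoms
  are connected.  No edge joins $R_1-R_2$ to $R_2-R_1$, so \eqref{eq:sub}
  gives
  \[
    d_p(R_1)+d_p(R_2)=d_p(A)+d_p(R)=4+y_W(R_1)+y_W(R_2).
  \]
  Thus $R_1$ is tight.  It is connected, since a path in $H[R]$ that
  starts in $K$ stays in $K$ until it reaches $A$.  Every other child of
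  $R$ is contained in $K$ or disjoint from it, so $R_1$ crosses no member
  of $\mathcal L_W$.  Hence $R_1\in\mathcal L_W$.  But $A\subsetneq
  R_1\subsetneq R$, which contradicts that $A$ is a child of $R$.
\end{proof}

\begin{lemma}\label{lem:extreme}
  Every nonzero extreme point $p$ of $P(X)$ has a coordinate $p_v\ge1$.
\end{lemma}
\begin{proof}
  Suppose that $U^+\ne\emptyset$ and that $p_v<1$ for all $v$.  We shall
  find $z\ne0$ such that $p\pm\varepsilon z\in P(X)$ for small
  $\varepsilon>0$.

  Call a pair $(W,R)$ with $R\in\mathcal L_W$ \emph{bare} if every site of
  $R\cap T_W$ lies in a child of $R$.  For a bare pair, let
  $A_1,\dots,A_j$ be the children, and define the numbers $c_v$ by
  \eqref{eq:c}.  Here $j\ge1$, because $R$ meets $T_W$.  When we subtract
  the equation of $R$ from the sum of those of its children, $y_W$
  cancels:
  \[
    \sum_{v\in U^+}c_vp_v=\sum_{i=1}^j d_p(A_i)-d_p(R)=2(j-1).
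  \]
  The \emph{support} of the pair is $\{v\in U^+:c_v\ne0\}$.  If it is
  nonempty, then by Lemmas~\ref{lem:oneside} and~\ref{lem:planar}(ii) it
  contains two rings that lie in different faces of $H[R]$.  Join two such
  rings by an edge.  Doing this once for every bare pair with nonempty
  support gives a multigraph $D$ on the vertex set $U^+$.

  We claim that $D$ is a forest.  Suppose that it has a cycle, possibly of
  length two.  Among the pairs that define its edges, choose $(W,R)$ with
  $W$ minimal and, for this $W$, with $R$ minimal.  Let $(W',R')$ define
  any other edge of the cycle.  We exhibit a connected set $Y$, disjoint
  from $R$, that contains a site of every ring in the support of
  $(W',R')$.  By the choice of $(W,R)$, one of the following cases
  applies.
  \begin{itemize}
  \item $R'\cap R=\emptyset$.  By Lemma~\ref{lem:planar}(i), we can take
    $Y=R'$.
  \item $W'=W$ and $R\subsetneq R'$.  Let $A$ be the child of $R'$ that
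    contains $R$.  By Lemmas~\ref{lem:oneside} and~\ref{lem:planar}(i), we
    can take for $Y$ the component of $H-A$ that contains $R'-A$.
  \item $W\subsetneq W'$.  A ring in the support is cut by a set that is
    admissible for $W'$, and no such set splits $W$.  The ring therefore
    has a site outside $W$, and we can take $Y=N-W$.
  \end{itemize}
  The set $Y$ lies in a single face of $H[R]$, and so does every ring with
  a site in $Y$.  Thus each other edge of the cycle joins two rings in the
  same face of $H[R]$, whereas the edge of $(W,R)$ does not.  This is
  impossible, and the claim is proved.

  Consequently, at most $|U^+|-1$ bare pairs have nonempty support.  There
  is thus a nonzero vector $z$, vanishing outside $U^+$, that satisfies
  $\sum_vc_vz_v=0$ for every bare pair.  In other words,
  $d_z(R)=\sum_id_z(A_i)$ for all these pairs.

  For each pocket $W$ we now choose $\eta_W\in\mathbb R^{T_W}$ such that
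  $d_z(R)=\eta_W(R)$ for all $R\in\mathcal L_W$.  Start with $\eta_W=0$
  and process $\mathcal L_W$ from the bottom up.  If $(W,R)$ is bare, the
  equation for $R$ follows from those for its children.  Otherwise, adjust
  $\eta_W$ at a site of $R\cap T_W$ that is in no child; this affects no
  set processed earlier.

  By Lemma~\ref{lem:span}, replacing $p$ by $p\pm\varepsilon z$ and each
  $y_W$ by $y_W\pm\varepsilon\eta_W$ preserves all tight constraints in
  \eqref{eq:P}, including the equalities.  For small $\varepsilon$, it
  also preserves the other constraints and the nonnegativity of $p$.  As
  $X\cap U^+=\emptyset$, both vectors $p\pm\varepsilon z$ are in $P(X)$.
  Hence $p$ is not an extreme point.
\end{proof}

\section{The algorithm}

The algorithm is given in Figure~\ref{fig:alg}.  It repeatedly buys a
ring provided by Lemma~\ref{lem:extreme}.  It never evaluates $f$, since
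the cells are determined by $x$ and the embedding.

\begin{figure}[ht]
\centering
\fbox{\parbox{0.92\linewidth}{\small
  {\bf Algorithm round$(G,w,x)$}\\
  {\sc input}: a planar graph $G$, vertex weights $w$, and a solution $x$
  of \eqref{eq:lp}.\\
  {\sc output}: a solution $X$ of weight at most $2\,w\cdot x$.\\[2mm]
  1\quad build the ring graph $H$ and its pockets; set $X=\emptyset$;\\
  2\quad find an extreme point $p$ of $P(X)$ that minimizes $w\cdot p$;\\
  3\quad {\bf if} $p=0$ {\bf then return} $X$;\\
  4\quad add to $X$ a ring $v$ with $p_v\ge1$; {\bf go to} step 2.
}}
\caption{Algorithm for planar \textsc{node-weighted constrained forest}}
\label{fig:alg}
\end{figure}

Its analysis needs two more lemmas.  The first shows that the decrease in
the LP value pays for each purchase.

\begin{lemma}\label{lem:buy}
  Let $p\in P(X)$ and $p_v\ge1$.  The vector $p'$ obtained from $p$ by
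  setting coordinate $v$ to zero belongs to $P(X\cup\{v\})$.
\end{lemma}
\begin{proof}
  Fix a pocket $W$, and let $T_W$ and $y_W$ refer to the situation before
  the purchase.  For $s\in W$, let $m(s)$ be the total capacity under $p$
  of the edges of $v$ that join $s$ to $N-W$.  Set $y'_W=y_W-m$.  This
  vector is supported on the new set $T_W$.

  Let $R$ be admissible after the purchase.  It is a union of old atoms,
  and no edge of $v$ joins $R$ to $W-R$.  Hence
  $d_{p'}(R)=d_p(R)-m(R)$.  If $R$ meets the old set $T_W$, then it was
  admissible before, and both sides of its constraint drop by $m(R)$.
  This includes the equality for $R=W$.

  Otherwise $y_W(R)=0$, and $R$ contains an end of an edge of $v$ that
  leaves $W$.  Then at least two edges of $v$ leave $R$, and all of them
  go to $N-W$.  Thus $m(R)\ge p_v\ge1$.  The set $W-R$ was admissible
  before and contains $T_W$, so \eqref{eq:P} gives $d_p(W-R)\ge d_p(W)$.
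  Equivalently, $p(R,W-R)\ge p(R,N-W)$.  Since no edge of $v$ joins $R$ to
  $W-R$,
  \[
    d_{p'}(R)\ge p(R,W-R)\ge p(R,N-W)\ge m(R)\ge 2-m(R)=2+y'_W(R).
    \qedhere
  \]
\end{proof}

The second justifies the stopping rule.

\begin{lemma}\label{lem:stop}
  If $0\in P(X)$, then for every pocket $W$, any two sites of $T_W$ are
  joined by a path of bought edges.
\end{lemma}
\begin{proof}
  For $p=0$, condition \eqref{eq:P} says that $y_W(W)=-2$ and that
  $y_W(R)\le-2$ for every admissible $R$.  Hence $R$ and $W-R$ cannot both
  be admissible, which means that $T_W$ lies in one atom.

  We use induction on $|W|$.  Let $s,t\in T_W$.  As they are in one atom,
  they are joined by a path of bought edges in the graph obtained from
  $H[W]$ by contracting each child pocket $W'$ of $W$.  This path enters
  and leaves $W'$ at sites of $T_{W'}$.  If $s$ or $t$ lies in $W'$, then
  it is not in $C_W$, so a bought edge joins it to $N-W$ and it too
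  belongs to $T_{W'}$.  By induction, each passage through a child pocket
  can be replaced by a path of bought edges.
\end{proof}

\begin{theorem}\label{thm:alg}
  Algorithm {\bf round} runs in polynomial time and returns a solution of
  weight at most $2\,w\cdot x$.
\end{theorem}
\begin{proof}
  We maintain that $P(X)$ is nonempty and that
  \[
    w(X)+\min\{w\cdot p: p\in P(X)\}\le 2\,w\cdot x .
  \]
  This holds initially by Lemma~\ref{lem:start}.  Since $P(X)$ lies in the
  nonnegative orthant and $w\ge0$, the minimum is attained at an extreme
  point.  If this point is nonzero, then step~4 is possible by
  Lemma~\ref{lem:extreme}.  The step increases $w(X)$ by $w_v$, and by
  Lemma~\ref{lem:buy} it decreases the minimum by at least $w_vp_v\ge
  w_v$.  No ring is bought twice, so the algorithm stops after at most
  $|V|$ purchases.  Since $C_W\subseteq T_W$ for every pocket, the set
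  returned is a solution by Lemmas~\ref{lem:stop} and~\ref{lem:cells}.

  It remains to implement step~2.  We work in the space of all variables
  $p$ and $y_W$.  For a pocket $W$ and a site $t\in T_W$, minimizing
  $d_p(R)-y_W(R)$ over the unions $R$ of atoms that contain $t$ is a
  minimum cut problem.  Thus \eqref{eq:P} can be separated in polynomial
  time, and the ellipsoid method~\cite{gls} optimizes over it.  Minimizing
  first $w\cdot p$ and then each coordinate of $p$ in turn, while keeping
  the earlier optimal values fixed, yields an optimal extreme point of
  $P(X)$.
\end{proof}

This proves the upper bound in Theorem~\ref{thm:main}.  For the lower
bound, recall the standard example: a cycle on which $k$ terminals of
weight $0$ alternate with $k$ non-terminals of weight $1$.  Connecting the
terminals costs $k-1$, while the value $1/2$ on every non-terminal gives
a fractional solution of cost $k/2$.

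\begin{proof}[Proof of Theorem~\ref{thm:apps}]
  (i) Both problems have the following form.  Each edge of a plane graph
  $G$ has a label in $\mathbb F_2^k$, and we must hit every cycle whose
  labels have nonzero sum.  For odd cycles, take $k=1$ and label every
  edge by $1$.  For cycles meeting a given vertex set, give distinct unit
  vectors to the edges incident with the set, and label the other edges by
  $0$.

  Let $G'$ be the planar bipartite graph that joins each vertex of $G$ to
  its incident faces.  Give the faces weight $0$.  For $S\subseteq V(G')$,
  let $\partial S$ be the set of edges of $G$ that separate a face in $S$
  from a face outside $S$.  Put $f(S)=1$ if the labels on $\partial S$
  have nonzero sum.  This sum is additive over disjoint sets and is
  unchanged by complementation, so $f$ is proper.  All its terminals are
  faces.

  Let $x$ be feasible for the cycle relaxation, and extend it by the value
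  $1$ on all faces.  We check \eqref{eq:lp} in $G'$ for a set $S$ with
  $f(S)=1$.  We may assume that $\Gamma(S)$ contains no face.  The edge
  set $\partial S$ is a disjoint union of cycles, and one of them, say
  $C$, has nonzero sum.  Each vertex of $C$ is incident with a face
  outside $S$, so it is not in $S$.  It is also incident with a face in
  $S$, so it is in $\Gamma(S)$.  Hence $x(\Gamma(S))\ge1$.

  Theorem~\ref{thm:main} now gives a solution $X$ in $G'$ of weight at
  most $2\,w\cdot x$.  Let $C$ be any cycle of $G$ with nonzero sum, and
  let $S$ consist of the faces and vertices strictly inside it.  Then
  $\partial S=E(C)$, so $f(S)=1$.  Every edge of $G'$ that leaves $S$ ends
  at a vertex of $C$.  Thus $X\cap V(G)$ hits $C$, and the gap is at most
  $2$.

  For the lower bound, take $K_{2,k}$ with weight $k$ on the two vertices
  of one side and weight $1$ on the others, and let the given set consist
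  of one heavy vertex.  The optimum is $k-1$, and the value $1/2$ on each
  light vertex is feasible.

  (ii) Here each pair $s_i\ne t_i$ may be left unconnected at a penalty
  $\pi_i\ge0$.  We use threshold rounding as in~\cite{hj}.  Minimize
  $w\cdot x+\pi\cdot q$ over $x,q\ge0$, subject to
  $x_{s_i},x_{t_i}\ge1-q_i$ and $x(\Gamma(S))\ge1-q_i$ for every $i$ and
  every $S$ containing exactly one of $s_i,t_i$.  This relaxation can be
  separated by minimum cut computations.  Let $\beta=1-e^{-1/2}$, and
  choose $\alpha$ uniformly from $[0,\beta]$.  The vector $x/(1-\alpha)$
  satisfies \eqref{eq:lp} for the pairs with $q_i\le\alpha$.  Connect
  these pairs by Theorem~\ref{thm:main}, and pay the penalties of the
  others.  The expected cost is at most
  \[
    \frac1\beta\int_0^\beta\frac{2\,w\cdot x}{1-\alpha}\,d\alpha
    +\frac{\pi\cdot q}{\beta}
    =\frac{w\cdot x+\pi\cdot q}{\beta}.
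  \]
  Trying $\alpha=0$ and every $\alpha=q_i\le\beta$ makes the algorithm
  deterministic.
\end{proof}

Schlomberg~\cite{sch} proved that, for an uncrossable family of cycles in
a planar graph, the optimum of the unweighted cycle relaxation is at most
$(20+\sqrt{130})/9$ times the maximum number of vertex-disjoint cycles in
the family.  The cycles meeting a given vertex set form such a
family~\cite{stv}.  By Theorem~\ref{thm:apps}(i), they can therefore be hit
by at most $6.98$ times as many vertices as there are disjoint ones.  The
bound obtained in~\cite{sch} is $8.38$.

\end{document}
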